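\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\dip}{\upsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\sing}{{\mathrm{s}}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

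\begin{document}

\title[Szeg\H{o}-type theorems for indefinite strings]{A short proof of the Szeg\H{o}-type theorems\\ for generalized indefinite strings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eckhardt and Kostenko characterized the Weyl--Titchmarsh functions of the Hilbert--Schmidt perturbations of two model strings.
We give one short proof of both of their theorems.
In the reciprocal spectral parameter, each model is described by a semicircle law, and the underlying trace formula follows from a Riccati equation, Cauchy's theorem and the lower semi-continuity of relative entropy.
The proof uses no perturbation theory, no factorization theorems and no theory of entire functions of exponential type.
It applies to an arbitrary gap around zero in the essential spectrum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $L\in(0,\infty]$, let $\omega\in H^{-1}_{\loc}[0,L)$ be real and let $\dip$ be a locally finite positive Borel measure on $[0,L)$.
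These data form a {\em generalized indefinite string} $(L,\omega,\dip)$, or {\em string} for short, which stands for the spectral problem
\begin{align}\label{eq:ODE}
  -f'' = z\,\omega f + z^2\dip f.
\end{align}
We describe $\omega$ by its normalized anti-derivative $\Wr\in L^2_{\loc}[0,L)$, so that $\omega(\varphi)=-\int_0^L\Wr\varphi'\,dx$ for compactly supported $\varphi\in H^1[0,L)$.
The Lebesgue decomposition of $\dip$ is written as $d\dip=\varrho^2dx+d\dip_\sing$ with $\varrho\geq0$.

For non-real $z$, a {\em Weyl solution} is a non-trivial solution $f$ of~\eqref{eq:ODE} with $f'\in L^2[0,L)$ and $f\in L^2([0,L);\dip)$, which also tends to zero at $L$ if $L$ is finite.
It defines the {\em Weyl--Titchmarsh function}
\begin{align*}
  m(z)=\frac{f'(0-)}{zf(0)}.
\end{align*}
By~\cite{EK16}, the functions that arise in this way are exactly the {\em Herglotz--Nevanlinna functions}: the analytic functions on $\C\backslash\R$ that commute with complex conjugation and have non-negative imaginary part in the upper half-plane $\C_+$.
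The aim of this article is a simple proof of the following two results, which are the main theorems of J.~Eckhardt and A.~Kostenko in~\cite{EK24}.

\begin{mainthm}\label{thm:A}
Let $\alpha>0$ and let $m$ be a Herglotz--Nevanlinna function.
In order that $m$ be the Weyl--Titchmarsh function of a string with $L=\infty$ and
\begin{align}\label{eq:condA}
  \int_0^\infty\biggl(\Wr(x)-c-\frac{x}{1+2\sqrt{\alpha}x}\biggr)^2x\,dx+\int_{[0,\infty)}x\,d\dip(x)<\infty
\end{align}
for some $c\in\R$, the following conditions together are necessary and sufficient:
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item $m$ extends meromorphically to $\C\backslash[\alpha,\infty)$, with no pole at zero.
\item The set $P$ of poles of this extension obeys
\begin{align*}
  \sum_{\lambda\in P,\ \lambda<0}|\lambda|^{-3/2}+\sum_{\lambda\in P,\ \lambda>0}(\alpha-\lambda)^{3/2}<\infty.
\end{align*}
\item One has
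\begin{align*}
  \int_\alpha^\infty\frac{\sqrt{\lambda-\alpha}}{\lambda^3}\log(\im m(\lambda+\I0))\,d\lambda>-\infty.
\end{align*}
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\beta>0$ and let $m$ be a Herglotz--Nevanlinna function.
In order that $m$ be the Weyl--Titchmarsh function of a string with $L=\infty$ and
\begin{align}\label{eq:condB}
  \int_0^\infty\biggl((\Wr(x)-c)^2+\Bigl(\varrho(x)-\frac{1}{1+2\beta x}\Bigr)^2\biggr)x\,dx+\int_{[0,\infty)}x\,d\dip_\sing(x)<\infty
\end{align}
for some $c\in\R$, the following conditions together are necessary and sufficient:
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item $m$ extends meromorphically across $(-\beta,\beta)$, with no pole at zero.
\item The set $P$ of poles of this extension obeys $\sum_{\lambda\in P}(\beta-|\lambda|)^{3/2}<\infty$.
\item One has
\begin{align*}
  \int_{|\lambda|>\beta}\frac{\sqrt{\lambda^2-\beta^2}}{|\lambda|^3}\log(\im m(\lambda+\I0))\,d\lambda>-\infty.
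\end{align*}
\end{enumerate}
\end{mainthm}

The two theorems become one in the variable
\begin{align*}
  \zeta=-1/z,
\end{align*}
and this relation between $\zeta$ and $z$ is in force throughout.
Fix constants $\ell>0$, $a\in\R$ and $b\geq0$ with $a^2+b^2>0$, and put
\begin{align*}
  I&=\{t\in\R\,|\,t^2\leq4at+4b^2\}, & R(\zeta)&=\sqrt{\zeta^2-4a\zeta-4b^2}.
\end{align*}
Thus $I$ is a compact interval of positive length that contains zero.
We choose the branch of $R$ that is analytic off $I$ with $R(\zeta)=\zeta-2a+O(1/\zeta)$ at infinity.
Its boundary values from $\C_+$ are $-|R|$ to the left of $I$, $\I|R|$ on $I$ and $|R|$ to the right of $I$.
The {\em semicircle law} $\sigma$ is the measure on $I$ with density $|R|/(2\pi)$; its total mass is $a^2+b^2$.

For a finite positive Borel measure $\mu$ on $\R$, let $\mu'$ be the density of its absolutely continuous part and define
\begin{align}
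  m_\mu(z)&=\int_\R\frac{d\mu(t)}{t-\zeta},\\
  \label{eq:Sigma}
  \Sigma(\mu)&=\mu(\R)-\sigma(\R)+\int_I\log\frac{\sigma'}{\mu'}\,d\sigma+\sum_{t\in\supp(\mu)\backslash I}F(t),
\end{align}
where $F(t)$ is the integral of $|R|$ over the segment between $t$ and $I$.
We will see in Section~\ref{sec:prelim} that $\Sigma(\mu)$ is well-defined in $[0,\infty]$.
On the side of the coefficients, for a given $c\in\R$ we set
\begin{align}\label{eq:E}\begin{split}
  E(x)&=\int_0^x(s+\ell)\biggl(\Bigl(\Wr(s)-c-\frac{a}{s+\ell}\Bigr)^2+\Bigl(\varrho(s)-\frac{b}{s+\ell}\Bigr)^2\biggr)ds\\
  &\qquad+\int_{[0,x)}(s+\ell)\,d\dip_\sing(s).
\end{split}\end{align}

\begin{mainthm}\label{thm:C}
Let $c\in\R$ and let $m$ be the Weyl--Titchmarsh function of a string $(L,\omega,\dip)$.
In order that $L=\infty$ and $E(\infty)<\infty$, it is necessary and sufficient that $\ell(m-c)=m_\mu$ for a finite positive measure $\mu$ with $\Sigma(\mu)<\infty$.
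In this case,
\begin{align}\label{eq:trace}
  E(\infty)=\Sigma(\mu).
\end{align}
\end{mainthm}

\begin{remark}
Theorem~\ref{thm:A} corresponds to $b=0$ and Theorem~\ref{thm:B} to $a=0$.
For the parameters chosen in Section~\ref{sec:AB}, identity~\eqref{eq:trace} is a rewritten form of the trace formulas in~\cite[Corollaries~7.1 and~10.1]{EK24}.
Since every compact interval of positive length that contains zero occurs as $I$, Theorem~\ref{thm:C} also covers gaps $(-\beta_-,\beta_+)$ that are not symmetric.
\end{remark}

\subsection{Earlier work and the method of proof}

The model for these theorems is the work of R.~Killip and B.~Simon on Jacobi matrices~\cite{KS03} and Schr\"odinger operators~\cite{KS09}.
Up to normalization, $\Sigma$ is the spectral side of their sum rule for Jacobi matrices; see also~\cite{GNR}.
We do not use their results, but, like~\cite{EK24}, we follow their scheme.
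One proves a relative trace formula for the removal of a finite piece of the string.
Positivity then gives one inequality in~\eqref{eq:trace}, and lower semi-continuity gives the other.
For canonical systems without a gap, related entropy identities are due to R.~Bessonov and S.~Denisov~\cite{BD} and to D.~Damanik, B.~Eichinger and P.~Yuditskii~\cite{DEY}.

The only earlier proof of Theorems~\ref{thm:A} and~\ref{thm:B} that we know of is the original one, which occupies Sections~3--10 and the four appendices of~\cite{EK24}.
Ours is shorter for three reasons.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item In~\cite{EK24}, the relative trace formulas come from factorizing a quotient of Wronskians, separately for each theorem.
This relies on Simon's factorization theorem~\cite{Si04}, on the theory of the Cartwright class and on conditionally convergent products.
Here, one identity derived from the Riccati equation, namely~\eqref{eq:key}, controls the logarithm of the Weyl solution well enough to apply Cauchy's theorem to it directly.
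\item We work with $\Sigma$ from the start.
Hence there are no transmission or reflection coefficients, and no auxiliary eigenvalues that have to be compared with the poles of $m$.
\item In~\cite{EK24}, the necessity of condition~(i) and the value of $m(0)$ are established beforehand, using compactness criteria for integral operators, Weyl's theorem and spectral asymptotics at zero.
Here, both come out of the compactness of the sublevel sets of $\Sigma$.
\end{enumerate}

Some further ingredients have precedents.
That a bounded argument places a logarithm in a Hardy space is used in~\cite{KS03,Si04}, and a bounded argument replaces factorization in recent work of B.~Missaoui on block Jacobi matrices~\cite{Mi}.
Multiplying a logarithm by $R$ in order to treat the density and the eigenvalues together is a device from~\cite{NPVY}.
Lemma~\ref{lem:growth}~(ii) is a form of the Krein--de Branges type formula~\cite{dB}.
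We prove it by a pointwise optimization, an idea that goes back to de Branges (see~\cite{Ro}); another proof by means of Weyl functions is given in~\cite{BLY}.

\subsection{Outline of this article}

Section~\ref{sec:prelim} states the background we use: basic facts about strings from~\cite{EK16} and some textbook analysis.
No result of~\cite{EK24} is needed.
Section~\ref{sec:growth} estimates the logarithm of a solution, Section~\ref{sec:relative} derives the relative trace formula and Section~\ref{sec:lsc} proves lower semi-continuity.
The theorems follow in Sections~\ref{sec:C} and~\ref{sec:AB}.

\section{Preliminaries}\label{sec:prelim}

We quote the following from~\cite[Lemma~4.2, Section~5 and Theorem~6.1]{EK16}.
Its last assertion serves only to attach a string to the given function $m$ in Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{theorem}\label{thm:background}
For every string and every non-real $z$, a Weyl solution exists, is unique up to a constant factor and does not vanish at zero.
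The Weyl--Titchmarsh function is a Herglotz--Nevanlinna function.
Every Herglotz--Nevanlinna function is the Weyl--Titchmarsh function of exactly one string.
\end{theorem}

Equation~\eqref{eq:ODE} for a function $f\in H^1_{\loc}[0,L)$ means that, with a constant $f'(0-)$,
\begin{align*}
  f'(x)+z\Wr(x)f(x)=f'(0-)+z\int_0^x\Wr f'\,ds-z^2\int_{[0,x)}f\,d\dip
\end{align*}
almost everywhere; see~\cite[Sections~3 and~4]{EK16}.
For $z\neq0$, we denote the right-hand side by $zg(x)$.
Then $g$ is left-continuous and~\eqref{eq:ODE} becomes the system
\begin{align}\label{eq:system}
  df&=z(g-\Wr f)\,ds, & dg&=z\Wr(g-\Wr f)\,ds-zf\,d\dip.
\end{align}
For a Weyl solution one has $m(z)=g(0)/f(0)$.
The system is unchanged when $(\Wr,g)$ is replaced by $(\Wr-c,g-cf)$, and this replaces $m$ by $m-c$.
It is therefore enough to prove Theorem~\ref{thm:C} for $c=0$, and {\em we take $c=0$ in~\eqref{eq:E} until the end of Section~\ref{sec:C}}.

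Let $U(z,x)$ be the matrix that carries the value of a solution $(f,g)$ of~\eqref{eq:system} at zero to its value at $x$.
Picard iteration gives $U(z,x)$ as a power series in $z$ with real coefficients, which converges locally uniformly in $(z,x)\in\C\times[0,L)$ and starts with the identity matrix.
The product rule shows that $\det U=1$ and that every solution satisfies
\begin{align}\label{eq:Lagrange}
  d\im(g\overline{f})=-\im z\,\bigl(|g-\Wr f|^2ds+|f|^2d\dip\bigr).
\end{align}

\begin{definition}
Let $x\in(0,L)$, let $h$ be a Herglotz--Nevanlinna function and let $(f,g)$ be the solution of~\eqref{eq:system} with initial value $(1,h(z))$.
We call $h$ {\em admissible at $x$} if, for all $z\in\C_+$ and $s\in[0,x]$, one has $f(z,s)\neq0$ and
\begin{align*}
  M(z,s)=\frac{g(z,s)}{f(z,s)}
\end{align*}
has non-negative imaginary part.
\end{definition}

In this situation, each $M(\,\cdot\,,s)$ is a Herglotz--Nevanlinna function, and integrating~\eqref{eq:Lagrange} gives
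\begin{align}\label{eq:Bessel}
  \frac{1}{|z|^2}\int_0^x|f'|^2ds+\int_{[0,x)}|f|^2d\dip\leq\frac{\im h(z)}{\im z},\qquad z\in\C_+.
\end{align}

\begin{lemma}\label{lem:admissible}
Let $x\in(0,L)$.
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item The Weyl--Titchmarsh function $m$ is admissible at $x$.
\item If $\tilde h$ is a Herglotz--Nevanlinna function with $\im\tilde h>0$ on $\C_+$, then there is a function $h$, admissible at $x$, for which $M(\,\cdot\,,x)=\tilde h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is a Weyl solution, then $f(s+\cdot\,)$ is a Weyl solution for the string of length $L-s$ with coefficients $\Wr(s+\cdot\,)$ and $\dip(s+\cdot\,)$.
Theorem~\ref{thm:background} for this string yields~(i).
For~(ii), take the solution with value $(1,\tilde h(z))$ at $x$.
By~\eqref{eq:Lagrange}, it satisfies $\im(g\overline{f})>0$ on $[0,x]$ when $z\in\C_+$, so we may put $h=g(0)/f(0)$.
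\end{proof}

Let $\cM$ be the set of finite positive Borel measures on $\R$ whose support has only finitely many points outside each neighborhood of $I$.
We need three standard facts.
The first two come from the integral representation of Herglotz--Nevanlinna functions.
\begin{enumerate}[label=(H\arabic*), ref=(H\arabic*), leftmargin=*]
\item\label{H1} A Herglotz--Nevanlinna function equals $m_\mu$ for some $\mu\in\cM$ if and only if, as a function of $\zeta$, it extends meromorphically to $(\C\cup\{\infty\})\backslash I$ and vanishes at $\infty$.
Its poles in $\zeta$ are then simple and form the set $\supp(\mu)\backslash I$, its imaginary part has the nontangential limit $\pi\mu'(t)$ from $\C_+$ at almost every point $\zeta=t\in\R$, and $m_\mu(z)=\mu(\R)z+O(z^2)$ as $z\to0$.
\item\label{H2} Every Herglotz--Nevanlinna function is $O((1+|z|^2)/\im z)$ on $\C_+$.
\item\label{H3} If $\Phi$ is analytic on $\C_+$ with bounded imaginary part, then $\Phi(t+\I\eps)$ converges as $\eps\downarrow0$, both almost everywhere and in $L^2_{\loc}(\R)$.
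\end{enumerate}
For~\ref{H3}, transplant $\Phi$ to the unit disc, where it belongs to the Hardy space $H^2$ by Parseval's identity.
This means that $\Phi(\zeta)/(\zeta+\I)$ belongs to $H^2(\C_+)$, which implies the claim; see~\cite[Chapter~11]{Du}.

Finally, we write $\Sigma$ as a single integral.
For $t\notin I$, let $N_\mu(t)$ be the number of points of $\supp(\mu)$ in the component of $\R\backslash\{t\}$ that does not contain $I$.
By Tonelli's theorem,
\begin{align}\label{eq:xi}
  \Sigma(\mu)&=\mu(\R)-\sigma(\R)+\int_\R\xi_\mu\,dt, &
  \xi_\mu&=\begin{cases}\sigma'\log(\sigma'/\mu') & \text{on }I,\\ |R|\,N_\mu & \text{off }I.\end{cases}
\end{align}
The inequality $\log y\geq1-1/y$ gives $\xi_\mu\geq(1+\log p)\sigma'-p\mu'$ on $I$ for every $p>0$.
Thus the negative part of $\xi_\mu$ is integrable, and the choices $p=1$ and $p=1/2$ show that
\begin{align}\label{eq:coercive}
  \Sigma(\mu)&\geq\sum_{t\in\supp(\mu)\backslash I}F(t)\geq0, & \Sigma(\mu)&\geq\frac{\mu(\R)}{2}-\sigma(\R)\log2.
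\end{align}
In particular, $\Sigma(\mu)<\infty$ implies $\mu\in\cM$.
Note also that $\Sigma(\sigma)=0$.

\section{Growth of solutions}\label{sec:growth}

Let $h$ be admissible at $x$ and let $z\in\C_+$.
From~\eqref{eq:system} we obtain $f'/f=z(M-\Wr)$ and the Riccati equation
\begin{align}\label{eq:Riccati}
  dM=-z\bigl((M-\Wr)^2ds+d\dip\bigr)
\end{align}
on $[0,x)$.
In particular, an analytic logarithm of $f(z,x)$ on $\C_+$ is given by
\begin{align}\label{eq:u}
  u(z)=z\int_0^x(M(z,s)-\Wr(s))\,ds.
\end{align}
All other logarithms below are principal values.

\begin{lemma}\label{lem:growth}
The function $u$ has the following properties:
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item There is a bounded analytic function $\Phi$ on $\C_+$ such that
\begin{align*}
  u(z)=\log(h(z)+\I)-\log(M(z,x)+\I)+z\Phi(z).
\end{align*}
\item As $z\to\infty$ along any ray $\arg z=\theta\in(0,\pi)$, one has $u(z)/z\to\I\int_0^x\varrho\,ds$.
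\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\in\C_+$.
The chain rule gives $d\log(M+k)=\gamma\,dM$, where $\gamma=1/(M+k)$ except at a jump of $M$, where $\gamma$ is the mean of $1/(\,\cdot\,+k)$ over the segment from $M(s)$ to $M(s+)$.
Since $\im M\geq0$, we have $|\gamma|\leq1/\im k$ in either case.
Combining~\eqref{eq:Riccati} with
\begin{align*}
  (M-\Wr)-\frac{(M-\Wr)^2}{M+k}=(\Wr+k)-\frac{(\Wr+k)^2}{M+k},
\end{align*}
we arrive at the identity
\begin{align}\label{eq:key}
  (M-\Wr)\,ds+\frac{1}{z}\,d\log(M+k)=(\Wr+k)\,ds-\gamma\bigl((\Wr+k)^2ds+d\dip\bigr).
\end{align}
The total variation of the right-hand side on $[0,x)$ is bounded independently of $z$.
Integrating with $k=\I$ proves~(i).

For~(ii), fix a ray and, with $z\to\infty$ along it, define
\begin{align*}
  D(y)=\limsup_{z\to\infty}\,\biggl|\int_0^y(M-\Wr-\I\varrho)\,ds\biggr|,\qquad y\in[0,x].
\end{align*}
By~\ref{H2}, $z^{-1}\log(M(z,y)+k)\to0$ for each $y$.
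Hence~\eqref{eq:key} shows that $D$ is finite and that $|D(y_2)-D(y_1)|\leq\nu_k([y_1,y_2))$ for $y_1<y_2$, where
\begin{align*}
  d\nu_k=\biggl(|\Wr+k-\I\varrho|+\frac{|(\Wr+k)^2+\varrho^2|}{\im k}\biggr)ds+\frac{d\dip_\sing}{\im k}.
\end{align*}
So $D(y)=\nu([0,y))$ for a real measure $\nu$ with $|\nu|\leq\nu_k$ for all $k\in\C_+$.
Letting $\im k\to\infty$, we see that $\nu$ has no singular part.
At almost every point $s$, the density of $|\nu|$ is bounded by the density of $\nu_k$ for all $k$ in a countable dense set, and hence for all $k\in\C_+$.
For $k=-\Wr(s)+\I\varrho(s)+\I\eps$, this bound is at most $3\eps$.
Therefore $\nu=0$ and $D(x)=0$.
\end{proof}

Part~(ii) will enter with the factor $b$, so it is not needed for Theorem~\ref{thm:A}.

\section{The relative trace formula}\label{sec:relative}

\begin{theorem}\label{thm:relative}
Let $h$ be admissible at $x$.
If one of the representations
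\begin{align*}
  \ell h&=m_\mu, & (x+\ell)M(\,\cdot\,,x)&=m_{\tilde\mu}
\end{align*}
holds with a measure in $\cM$, then so does the other.
In this case, as an identity in $[0,\infty]$,
\begin{align}\label{eq:relative}
  \Sigma(\mu)=E(x)+\Sigma(\tilde\mu).
\end{align}
\end{theorem}

\begin{proof}
Since $0\in I$, the matrix $U(z,x)$ and its inverse are analytic in $\zeta$ on $(\C\cup\{\infty\})\backslash I$, and both equal the identity at $\zeta=\infty$.
The first claim thus follows from~\ref{H1} and
\begin{align}\label{eq:transfer}
  f(z,x)\begin{pmatrix}1\\ M(z,x)\end{pmatrix}=U(z,x)\begin{pmatrix}1\\ h(z)\end{pmatrix}.
\end{align}
To prove~\eqref{eq:relative}, we apply Cauchy's theorem in $\C_+$ to the function
\begin{align*}
  \Lambda(\zeta)=R(\zeta)\,u(-1/\zeta).
\end{align*}

{\em Step 1: Behavior at $\zeta=\infty$.}
Put $d\eta=\Wr^2ds+d\dip$ and $q(s)=\mu(\R)/\ell-\eta([0,s))$.
As $z\to0$, we have $h(z)=q(0)z+O(z^2)$, so that $f=1+O(z)$ and $g=O(z)$ uniformly on $[0,x]$.
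Inserting this into the second equation in~\eqref{eq:system} gives
\begin{align*}
  M(z,s)=q(s)z+O(z^2),
\end{align*}
again uniformly.
With $W=\int_0^x\Wr\,ds$ and $Q=\int_0^xq\,ds$, we see from~\eqref{eq:u} that $u$ is analytic at $z=0$ with $u(z)=-Wz+Qz^2+O(z^3)$.
Hence $\Lambda$ has a Laurent expansion
\begin{align}\label{eq:infty}
  \Lambda(\zeta)=W+\frac{Q-2aW}{\zeta}+O(\zeta^{-2})
\end{align}
at infinity, with real coefficients.
Moreover, $\tilde\mu(\R)=(x+\ell)q(x)$, and an integration by parts yields
\begin{align}\label{eq:mass}
  \tilde\mu(\R)=\mu(\R)+Q-\int_{[0,x)}(s+\ell)\,d\eta(s).
\end{align}

{\em Step 2: Behavior at $\zeta=0$.}
Let $\zeta=\delta\E^{\I\theta}$ with $0<\delta\leq1$ and $0<\theta<\pi$, and put $\tau=\int_0^x\varrho\,ds$.
We have $\zeta\Lambda(\zeta)=-R(\zeta)u(z)/z$, and $R(\zeta)\to2\I b$ as $\delta\downarrow0$.
Lemma~\ref{lem:growth} and~\ref{H2} therefore give, with a constant $C$,
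\begin{align}\label{eq:zero}
  |\zeta\Lambda(\zeta)|&\leq C(1+|\log\sin\theta|), & \lim_{\delta\downarrow0}\zeta\Lambda(\zeta)&=2b\tau.
\end{align}

{\em Step 3: Boundary values.}
Fact~\ref{H3}, in the variable $\zeta$, applies to $\Phi$ and to both logarithms in Lemma~\ref{lem:growth}~(i).
So $u$ and $\Lambda$ have finite limits as $\zeta=t+\I\eps$ tends to $t$, for almost every $t$ and in $L^1_{\loc}(\R\backslash\{0\})$.
We claim that almost everywhere on $\R$,
\begin{align}\label{eq:pointwise}
  \xi_{\tilde\mu}=\xi_\mu+\frac{1}{\pi}\im\Lambda-\sigma'\log\frac{x+\ell}{\ell}.
\end{align}

On $I$, the boundary values satisfy $|f(z,x)|^2\im M(z,x)=\im h(z)$, because $\im(g\overline{f})$ is constant for real $z$ by~\eqref{eq:Lagrange}.
In other words,
\begin{align*}
  \tilde\mu'=\frac{x+\ell}{\ell}\,\E^{-2\re u}\mu'.
\end{align*}
Since $\im\Lambda=2\pi\sigma'\re u$ on $I$, this is~\eqref{eq:pointwise}, both sides being $+\infty$ where $\mu'=0$.

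Off $I$, multiplication by $U(z,x)$ preserves the order of a meromorphic vector function at every point.
By~\eqref{eq:transfer}, the function $f(z,x)=\E^{u}$ therefore has a simple zero at each point $\zeta$ of $\supp(\tilde\mu)\backslash\supp(\mu)$, a simple pole at each point of $\supp(\mu)\backslash\supp(\tilde\mu)$, and no other zeros or poles off $I$.
Its argument $\im u$ vanishes for large real $\zeta$ and is constant between these points.
It increases by $\pi$ when $\zeta$ passes above a zero from right to left, and decreases by $\pi$ at a pole.
Thus $\im u=\pm\pi(N_{\tilde\mu}-N_\mu)$, with the upper sign to the right of $I$ and the lower sign to the left.
As $R=\pm|R|$ with the same signs, \eqref{eq:pointwise} holds here as well.

{\em Step 4: Cauchy's theorem.}
Integrate $\Lambda$ over the boundary of the region $\{\delta<|\zeta|<T,\ \im\zeta>\eps\}$, where $T$ is large, and let $\eps\downarrow0$.
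The limit is justified by Step~3 on the segments and by~\eqref{eq:zero} on the small arc.
By~\eqref{eq:infty}, the integral over the large arc has imaginary part $\pi(Q-2aW)$, and $\im\Lambda(t)=0$ for $|t|\geq T$.
Taking imaginary parts, we get
\begin{align*}
  \frac{1}{\pi}\int_{|t|>\delta}\im\Lambda(t)\,dt=2aW-Q+\frac{1}{\pi}\re\int_0^\pi\delta\E^{\I\theta}\Lambda(\delta\E^{\I\theta})\,d\theta.
\end{align*}
The last term tends to $2b\tau$ as $\delta\downarrow0$, by~\eqref{eq:zero} and dominated convergence.
Now integrate~\eqref{eq:pointwise} over $|t|>\delta$ and let $\delta\downarrow0$.
Since $\xi_\mu$ and $\xi_{\tilde\mu}$ have integrable negative parts, we obtain the identity
\begin{align*}
  \int_\R\xi_{\tilde\mu}\,dt=\int_\R\xi_\mu\,dt+2aW+2b\tau-Q-(a^2+b^2)\log\frac{x+\ell}{\ell}
\end{align*}
in $(-\infty,\infty]$.
Adding~\eqref{eq:mass} cancels $Q$ and proves~\eqref{eq:relative}, because expanding the squares in~\eqref{eq:E} shows that
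\begin{equation*}
  E(x)=\int_{[0,x)}(s+\ell)\,d\eta(s)-2aW-2b\tau+(a^2+b^2)\log\frac{x+\ell}{\ell}.\qedhere
\end{equation*}
\end{proof}

\section{Lower semi-continuity}\label{sec:lsc}

The next lemma concerns only measures and is essentially known~\cite{KS03,GNR}.
We include its short proof.

\begin{lemma}\label{lem:lsc}
If $\Sigma(\mu_j)\leq C<\infty$ for all $j\in\N$, then a subsequence of $(\mu_j)$ converges weakly to a finite positive measure $\mu$ with $\Sigma(\mu)\leq C$.
\end{lemma}

\begin{proof}
By~\eqref{eq:coercive}, the masses $\mu_j(\R)$ are bounded, and the supports lie in a fixed compact set because $F(t)\to\infty$ as $|t|\to\infty$.
After passing to a subsequence, we have $\mu_j\to\mu$ weakly and $\mu_j(\R)\to\mu(\R)$.
It remains to show that the integral in~\eqref{eq:xi} is lower semi-continuous, both off $I$ and on $I$.

An open interval that meets $\supp(\mu)$ meets $\supp(\mu_j)$ for all large $j$.
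Hence $N_\mu\leq\liminf_jN_{\mu_j}$, and Fatou's lemma takes care of the integral off $I$.

Next, divide $I$ into $n$ closed intervals $J$ of equal length, and let $p_n$ be the step function with value $\mu(J)/\sigma(J)$ inside $J$.
Jensen's inequality and $\limsup_j\mu_j(J)\leq\mu(J)$ give
\begin{align*}
  \liminf_{j\to\infty}\int_I\xi_{\mu_j}\,dt\geq\liminf_{j\to\infty}\sum_J\sigma(J)\log\frac{\sigma(J)}{\mu_j(J)}\geq-\int_I\log p_n\,d\sigma.
\end{align*}
By Lebesgue's differentiation theorem, $p_n\to\mu'/\sigma'$ almost everywhere on $I$.
The positive parts of $\log p_n$ are uniformly integrable, since $\int(\log_+p_n)^2d\sigma\leq\int p_n\,d\sigma\leq2\mu(I)$.
Applying Fatou's lemma to the negative parts, we conclude that the lower limit of the right-hand side as $n\to\infty$ is at least $\int_I\xi_\mu\,dt$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:C}}\label{sec:C}

Recall that we may take $c=0$.
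Each direction gives one of the two inequalities in~\eqref{eq:trace}, and $m$ determines $\mu$, so the trace formula follows as well.

\begin{proof}[Proof of necessity]
Suppose that $L=\infty$ and $E(\infty)<\infty$.
For $j\in\N$, Lemma~\ref{lem:admissible}~(ii) provides a function $h_j$, admissible at $j$, for which $(j+\ell)M(\,\cdot\,,j)=m_\sigma$.
By Theorem~\ref{thm:relative}, we have $\ell h_j=m_{\mu_j}$ with
\begin{align*}
  \Sigma(\mu_j)=E(j)+\Sigma(\sigma)=E(j)\leq E(\infty).
\end{align*}
By Lemma~\ref{lem:lsc}, a subsequence of $(\mu_j)$ converges weakly to a measure $\mu$ with
\begin{align*}
  \Sigma(\mu)\leq E(\infty).
\end{align*}
Along this subsequence, $h_j(z)$ tends to $h(z)=m_\mu(z)/\ell$ for each $z\in\C_+$.
For fixed $x$, inequality~\eqref{eq:Bessel} holds for $h_j$ once $j\geq x$.
As solutions depend linearly on their initial values, it also holds for the solution with initial value $(1,h(z))$.
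Since $x$ is arbitrary, this is a Weyl solution, and hence $m=h=m_\mu/\ell$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Suppose that $\ell m=m_\mu$ with $\Sigma(\mu)<\infty$, so that $\mu\in\cM$.
By Lemma~\ref{lem:admissible}~(i), $m$ is admissible at every $x\in(0,L)$.
If $L$ were finite, then the Weyl solution for $z=\I y$ with $f(0)=1$ would tend to zero at $L$.
The Cauchy--Schwarz inequality and~\eqref{eq:Bessel} would give
\begin{align*}
  \frac{1}{L}\leq\int_0^L|f'|^2ds\leq y\im m(\I y),
\end{align*}
which fails for small $y>0$.
So $L=\infty$.
Theorem~\ref{thm:relative} and $\Sigma(\tilde\mu)\geq0$ now show that $E(x)\leq\Sigma(\mu)$ for every $x$, and thus $E(\infty)\leq\Sigma(\mu)$.
\end{proof}

\section{Proof of Theorems~\ref*{thm:A} and~\ref*{thm:B}}\label{sec:AB}

\begin{proof}[Proof of both theorems]
Let $(L,\omega,\dip)$ be the string whose Weyl--Titchmarsh function is $m$.
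For Theorem~\ref{thm:A}, we choose
\begin{align*}
  \ell&=\frac{1}{2\sqrt\alpha}, & a&=-\frac{1}{4\alpha}, & b&=0, & I&=\Bigl[-\frac1\alpha,0\Bigr],
\end{align*}
so that $x/(1+2\sqrt\alpha x)=\ell+a/(x+\ell)$.
For Theorem~\ref{thm:B}, we choose
\begin{align*}
  \ell&=\frac{1}{2\beta}, & a&=0, & b&=\frac{1}{2\beta}, & I&=\Bigl[-\frac1\beta,\frac1\beta\Bigr],
\end{align*}
so that $1/(1+2\beta x)=b/(x+\ell)$.
The weights $x$ and $x+\ell$ lead to the same integrability conditions, because $\Wr^2dx+d\dip$ is finite near zero.
Hence~\eqref{eq:condA}, respectively~\eqref{eq:condB}, holds for some $c$ if and only if $E(\infty)<\infty$ for some $c$.

By~\ref{H1}, condition~(i) says precisely that $\ell(m-c)=m_\mu$ for some $c\in\R$ and $\mu\in\cM$.
In view of Theorem~\ref{thm:C}, it remains to check that for such $\mu$, conditions~(ii) and~(iii) express the finiteness of the sum and of the integral in~\eqref{eq:Sigma}.

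The points of $\supp(\mu)\backslash I$ are $t=-1/\lambda$ with $\lambda\in P$.
They form a bounded set, on which $F(t)$ is comparable to $\dist(t,I)^{3/2}$.
In Theorem~\ref{thm:A}, this distance is $1/|\lambda|$ for $\lambda<0$ and $(\alpha-\lambda)/(\alpha\lambda)$ for $\lambda>0$.
In Theorem~\ref{thm:B}, it is $(\beta-|\lambda|)/(\beta|\lambda|)$.
As $P$ stays away from zero, the sum in~\eqref{eq:Sigma} is finite exactly when~(ii) holds.

The integral in~\eqref{eq:Sigma} is finite exactly when $\int_I|R|\log\mu'\,dt>-\infty$.
Under the substitution $t=-1/\lambda$, we have $\pi\mu'(t)=\ell\im m(\lambda+\I0)$ almost everywhere, and the finite measure $|R(t)|\,dt$ on $I$ becomes
\begin{align*}
  \frac{\sqrt{\lambda-\alpha}}{\sqrt\alpha\,\lambda^3}\,d\lambda\quad\text{on }\lambda>\alpha,
  \qquad\text{respectively}\qquad
  \frac{\sqrt{\lambda^2-\beta^2}}{\beta|\lambda|^3}\,d\lambda\quad\text{on }|\lambda|>\beta.
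\end{align*}
This is condition~(iii).
\end{proof}

We end with an eigenvalue bound.
For the two choices of parameters above, it implies the Lieb--Thirring inequalities of~\cite[Corollaries~7.2 and~10.2]{EK24} with the same constants.

\begin{corollary}
If $L=\infty$ and $E(\infty)<\infty$, then the measure $\mu$ in Theorem~\ref{thm:C} satisfies
\begin{align*}
  \frac{4}{3}(a^2+b^2)^{1/4}\sum_{t\in\supp(\mu)\backslash I}\dist(t,I)^{3/2}\leq E(\infty).
\end{align*}
\end{corollary}

\begin{proof}
The interval $I$ has length $4\sqrt{a^2+b^2}$, so $|R(t)|^2\geq4\sqrt{a^2+b^2}\,\dist(t,I)$ for real $t\notin I$.
Hence $F(t)\geq\frac43(a^2+b^2)^{1/4}\dist(t,I)^{3/2}$, and the claim follows from~\eqref{eq:coercive} and~\eqref{eq:trace}.
\end{proof}

\end{document}
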